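# Martin-Löf's Extensional Type Theory Is Complete for Euclidean Space Exactly from Dimension Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intuitionistic propositional and first-order logic are complete for sheaves on the real line, and on every other metrizable space without isolated points. Dependent type theory is known to be complete for sheaf models and for Kripke models, but the spaces and frames used are built from the theory at hand.

We determine which Euclidean spaces suffice. Martin-Löf's extensional type theory is complete for sheaves on $\mathbb R^n$ if and only if $n\ge 3$. Every countable theory has a model over $\mathbb R^3$ in which each continuous function between types is definable. Over the line and over the plane, validity is at least as hard as validity in full second-order logic, so no effective extension of the rules captures it. The line is already incomplete for equational theories in the simply typed $\lambda$-calculus.

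*Key words and phrases:* dependent types, sheaf models, Kripke models, completeness, planarity.

## 1. Introduction and Related Work

Martin-Löf's extensional type theory ([ML84], MLTT) adds dependent sums, dependent products, and identity types to the typed $\lambda$-calculus. It is interpreted in locally cartesian closed (LCC) categories ([See84, Hof95, CD14]). The sheaves on a topological space $X$ are a concrete example. A type is then a set varying continuously over $X$, and a function type contains all continuously varying functions. Kripke models are the case where $X$ is a poset.

Such standard models are known to be sufficient. Topological completeness was proved for the $\lambda$-calculus in [Awo00] and for higher-order logic in [AB00]. Awodey and Rabe proved Kripke completeness for MLTT in [AR11]. All three results rest on the covering theorem of [BM99], whose space is assembled from models of the given theory. They leave open whether type theory is the logic of a space that one meets in geometry.

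For weaker logics the answer is classical. Intuitionistic propositional logic is complete for each $\mathbb R^n$ with $n\geq1$ ([Tar38, MT44]). First-order logic is complete for sheaves on any metrizable space without isolated points ([Moe82]; see also [Kre19]). These logics do not see dimension. We show that type theory does.

1. **Three dimensions suffice.** Every countable LCC category embeds fully in the sheaves on $\mathbb R^3$, preserving its structure. The same holds for any space containing the Menger sponge. MLTT is complete for each of these spaces (Thm. 5.2).
2. **Two dimensions do not.** There is a finite signature with two constants that are not provably equal but coincide in every model over every locally planar space (Thm. 7.5). Hence a manifold is complete for MLTT exactly when its dimension is at least three.
3. **The failure cannot be repaired.** Validity in full second-order logic reduces to validity over the line, and also to validity over the plane (Thm. 7.6).

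With an empty type, disjoint sums, and quotients added, the subspaces of $\mathbb R^3$ still suffice (Thm. 5.4). The line fails even for simple types with equations (Thm. 8.2). Equations matter here, since the pure $\lambda$-calculus is complete for sets ([Fri75, Sim95]).

Both directions concern connectedness. A map from an open set $U$ into a constant sheaf may take a different value on each component of $U$. Function types therefore detect whether $U$ falls apart near its boundary. In $\mathbb R^3$ we realize any countable rooted Kripke frame by drilling tunnels that keep all the relevant sets connected. In the plane, three disjoint open sets that stay connected along a common boundary without isolated points would produce the graph $K_{3,3}$.

Planarity has been used to separate dimensions in spatial logics that have connectedness as a primitive predicate ([KPWZ10, KNPZ13]). MLTT has no such predicate, and it has neither disjunction nor negation. Our tunnels are modeled on Menger's sponge, and the resulting maps are relatives of the monotone open maps of [Wil72]. The passage from categories to posets adapts the generic enumerations of [JT84, BM99].

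Sect. 2 fixes the syntax and semantics, and Sect. 3 collects categorical facts. Sect. 4 places Kripke frames in $\mathbb R^3$, and Sect. 5 derives completeness. Sect. 6 contains the plane topology, which is applied to dependent types in Sect. 7 and to simple types in Sect. 8.

## 2. Syntax and Semantics

We use the rules of [AR11, Sect. 2]. A **signature** declares constants and type-valued constants, and we allow countably many declarations. Types are formed from the type-valued constants by the unit type, dependent sums, dependent products, and identity types. We write $s=s'$ for the identity type. It is inhabited iff the judgment $s\equiv s'$ holds, so axioms can be declared as constants.

**Definition 2.1.** A functor between LCC categories is **LCC** if it preserves finite limits and dependent products. It is an **LCC embedding** if it is also full and faithful.

The syntactic category $\mathcal C_\Sigma$ of a signature $\Sigma$ is a countable LCC category. Its morphisms $1\to A$ are the closed terms of type $A$ modulo $\equiv$.

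**Definition 2.2 (Models).** A **$\Sigma$-model over a space $X$** is an LCC functor $\llbracket-\rrbracket:\mathcal C_\Sigma\to\mathrm{Sh}(X)$.

Up to isomorphism, giving a model amounts to interpreting the symbols of $\Sigma$ ([See84, Hof95, CD14]). The construction of [Hof95] makes such an interpretation coherent, and everything below is invariant under isomorphism.

**Definition 2.3 (Validity).** Let $\mathrm{Val}(X)$ be the set of pairs $(\Sigma,A)$, with $\Sigma$ finite and $A$ a closed type, such that $\llbracket A\rrbracket$ has a global section in every $\Sigma$-model over $X$. The space $X$ is **complete** if $A$ is inhabited for every $(\Sigma,A)\in\mathrm{Val}(X)$.

A **proposition** is a type any two elements of which are equal. A closed proposition denotes an open set, and it has a global section iff that set is $X$. In particular:

- $\llbracket s=s'\rrbracket$ is the set of points where the germs of $s$ and $s'$ agree.
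- $\llbracket\varphi\to\psi\rrbracket$ is the largest open $W$ with $W\cap\llbracket\varphi\rrbracket\subseteq\llbracket\psi\rrbracket$.
- $\Pi_{x:A}\varphi(x)$ holds on $W$ iff $\varphi(a)$ holds on $W'$ for every open $W'\subseteq W$ and every section $a$ of $\llbracket A\rrbracket$ over $W'$.

## 3. Categorical Preliminaries

We refer to [Joh02] for sheaves and geometric morphisms. For a poset $P$, the category $\mathrm{Set}^P$ consists of the covariant functors, and ${\uparrow}p=\{q\mid p\le q\}$. For $a\in A(p)$ and $p\le q$, we write $a|q$ for the image of $a$ in $A(q)$.

We recall how dependent products are computed. Let $g:B\to A$ and $f:A\to\Gamma$ be maps in $\mathrm{Set}^P$. For $\gamma\in\Gamma(p)$, let $A_\gamma,B_\gamma\in\mathrm{Set}^{{\uparrow}p}$ be the fibers over $\gamma$. Then

$$(\Pi_fg)(p)=\{(\gamma,s)\mid \gamma\in\Gamma(p),\ s\text{ is a section of }B_\gamma\to A_\gamma\}.\tag{1}$$

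The same formula holds for presheaves on $\mathcal C$, with the slice $\mathcal C/c$ in place of ${\uparrow}p$. It holds for sheaves, with the open subsets of a given open set in place of ${\uparrow}p$.

**Lemma 3.1 (Subspaces).** *Restriction to an open subspace is LCC. For any subspace $i:Y\to X$, the direct image $i_*$ is an LCC embedding. Hence $\mathrm{Val}(X)\subseteq\mathrm{Val}(Y)$.*

*Proof.* The first claim follows from (1). The functor $i_*$ is full and faithful and has a left exact left adjoint $i^*$. For $E\to i_*\Gamma$, the maps $E\to i_*\Pi_fg$ over $i_*\Gamma$ correspond to the maps $i^*E\times_\Gamma A\to B$ over $A$. These correspond to the maps $E\times_{i_*\Gamma}i_*A\to i_*B$ over $i_*A$. So $i_*$ preserves dependent products. It also preserves global sections. ∎

The next lemma is a countable variant of the embedding lemma of [AR11]. As in [JT84, BM99], the idea is to provide infinitely many names for everything.

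**Lemma 3.2 (Countable Frames).** *Every countable LCC category $\mathcal C$ has an LCC embedding in $\mathrm{Set}^P$ for a countable poset $P$ with a least element. The functors in its image take countable values.*

*Proof.* Take a countably infinite set of variables of sort $c$ for each object $c$. A *clause* is a triple $(x,f,y)$, where $f$ is a morphism from the sort of $x$ to the sort of $y$. Let $P$ consist of the finite sets of clauses, ordered by inclusion. Each $p\in P$ is a finite diagram whose nodes are the variables occurring in $p$. Let $u(p)$ be its limit, with projections $\mathrm{pr}_y$. This defines $u:P^{op}\to\mathcal C$ with $u(\varnothing)=1$.

For $k:d\to u(q)$ and a variable $x$ of sort $d$ not occurring in $q$, put

$$q[x,k]=q\cup\{(x,\mathrm{id},x)\}\cup\{(x,\mathrm{pr}_y\circ k,y)\mid y\text{ occurs in }q\}.$$

Then $\mathrm{pr}_x:u(q[x,k])\to d$ is an isomorphism, and it identifies the map $u(q[x,k])\to u(q)$ with $k$.

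Fix $p$. We claim that restriction along $u$, from presheaves on $\mathcal C/u(p)$ to $\mathrm{Set}^{{\uparrow}p}$, is full and faithful. Let $\alpha_q:A(uq)\to B(uq)$ be natural in $q\ge p$. A *presentation* of $h:d\to u(p)$ is an element $q\ge p$ with an isomorphism $\theta:d\to u(q)$ over $u(p)$. One presentation is $p[x,h]$. Each presentation transports $\alpha_q$ to a map $A(h)\to B(h)$.

This map does not depend on the presentation. Indeed, if $x$ does not occur in $q$, then $q[x,\theta]$ contains both $q$ and $p[x,h]$, compatibly with the isomorphisms from $d$. By naturality of $\alpha$, all three give the same map. Given two presentations, choose an $x$ occurring in neither.

The resulting maps are natural, because any $k:d'\to d$ over $u(p)$ is presented by the inclusion $q\subseteq q[x,\theta k]$. They form the unique extension of $\alpha$, which proves the claim.

For $p=\varnothing$, the claim says that $u^*:\mathrm{Set}^{\mathcal C^{op}}\to\mathrm{Set}^P$ is full and faithful. For general $p$, it shows by (1) that $u^*$ preserves dependent products. It clearly preserves limits. Now compose with the Yoneda embedding, which is an LCC embedding. ∎

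## 4. Kripke Frames in Three-Space

Fix a countable poset $P$ with least element $\bot$. Choose a sequence $r_1,r_2,\dots$ in $P$ such that each $r\in P$ satisfies $r=r_{n+1}=r_{n+2}$ for infinitely many $n$.

### 4.1. Labeled Cubes

**Definition 4.1 (Cubes).** A **cube of level $n$** is a set $3^{-n}(a+[0,1]^3)$ with $a\in\mathbb Z^3$. Its faces lie in the **planes of level $n$**. The **grid** $\mathbb G$ is the union of the edges of all cubes of all levels.

Two cubes of the same level are **adjacent** if they share a two-dimensional face. A family of cubes is **linked** if it is nonempty and connected under adjacency.

A cube has 27 **children** of the next level. One is **central**, six are **facial** and lie at the centers of the faces, and the other twenty are **outer**.

The **core** $\mathcal A'$ of a family $\mathcal A$ of cubes of one level consists of the central children of its members and, for each adjacent pair in $\mathcal A$, the two facial children at their common face.

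The cubes of $\mathcal A'$ lie in the interior of $\bigcup\mathcal A$. If $\mathcal A$ is linked, so is $\mathcal A'$. One may picture $\mathcal A'$ as a system of tunnels through $\mathcal A$.

**Definition 4.2 (Labels).** Each cube $\sigma$ receives a label $\ell(\sigma)\in P$. Cubes of level $0$ have label $\bot$. Given the labels of level $n$, let $\mathcal A_n$ be the family of cubes of level $n$ with label at most $r_{n+1}$. The cubes in $\mathcal A_n'$ receive the label $r_{n+1}$. All other cubes of level $n+1$ inherit the label of their parent.

Labels can only increase from parent to child, and outer children always keep the label of their parent.

**Lemma 4.3.** *Let $x\in\mathbb R^3$ and $n\geq0$. One can choose a positive side for each plane of level $n$ through $x$ so that the following holds. If $\sigma,\tau$ are adjacent cubes of level $n$ containing $x$, and $\tau$ is on the positive side of the plane between them, then $\ell(\sigma)\le\ell(\tau)$.*

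*Proof.* The case $n=0$ is trivial. In passing to level $n+1$, keep the positive sides of the planes of level $n$. Any other plane of level $n+1$ bounds a middle third, which we declare to be on its positive side. Let $\sigma,\tau$ be as in the statement, of level $n+1$.

Suppose first that $\sigma\notin\mathcal A_n'$, so that $\sigma$ has the label of its parent. The parents of $\sigma$ and $\tau$ are equal, or their labels are in the right order by induction. Hence $\ell(\sigma)\le\ell(\tau)$.

Suppose next that $\sigma\in\mathcal A_n'$. If the plane between them has level $n$, then $\sigma$ and $\tau$ are the two facial children at a common face. Otherwise $\sigma$ is a facial child and $\tau$ is the central child of the same parent. In both cases $\tau\in\mathcal A'_n$, and the labels are equal. ∎

Thus the cubes of level $n$ containing $x$ have a least label, which we call $\ell_n(x)$. For $r\ge\ell_n(x)$, those with label at most $r$ form a linked family, since we can move to the negative side of one plane at a time.

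Let $V_n(x)$ be the interior of the union of the cubes of level $n$ containing $x$. These sets form a neighborhood base at $x$. Every cube of level $n$ that meets $V_n(x)$ contains $x$. Therefore

$$\ell_n(x)\le\ell_{n+1}(x),\qquad \ell_n(x)\le\ell_n(y)\ \text{ for }y\in V_n(x).$$

**Definition 4.4.** A **box** of level $m$ and type $p$ is a set $V_m(x)$ with $\ell_m(x)=p$. We also count $\mathbb R^3$ as a box of level $0$ and type $\bot$. Put

$$\Omega_p=\{x\mid p\le\ell_n(x)\text{ for some }n\},\qquad F_r=\{x\mid \ell_n(x)=r\text{ for all large }n\}.$$

Each $\Omega_p$ is open and contains every box of type $p$. For the rest of this section, fix a subspace $Y$ with $\mathbb G\subseteq Y\subseteq\mathbb R^3$.

**Lemma 4.5 (Connected Fibers).** *If $V$ is a box of type $p$ and $r\geq p$, then $F_r\cap V\cap Y$ is nonempty and connected.*

*Proof.* Let $V$ have level $m$. For $n\ge m$, let $\mathcal B_n$ be the family of cubes of level $n$ in $\overline V$ with label at most $r$.

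First we show that $\mathcal B_n$ is linked. This holds for $n=m$ by the remark after Lem. 4.3. The family $\mathcal B_{n+1}$ consists of children of members of $\mathcal B_n$, and it includes all their outer children. If $\mathcal B_n$ is linked, these outer children form a linked family. Every facial child is adjacent to an outer one. If a central child is in $\mathcal B_{n+1}$, then so are all its siblings, because each has the label of that child or of the parent. Hence $\mathcal B_{n+1}$ is linked.

Now take $n\ge m$ with $r_{n+1}=r_{n+2}=r$. The cubes of $\mathcal B_n'$ have label $r$, and so do all their children. Let $G_n\subseteq\mathbb G$ be the union of the edges of the cubes in $\mathcal B_n''$. It is connected, lies in $V$, and meets the interior of every member of $\mathcal B_n$.

We claim that $G_n\subseteq F_r$. A point $y\in G_n$ is interior to $\bigcup\mathcal B_n'$, so $\ell_{n+1}(y)=r$. It also lies on an edge of a cube with label $r$, hence on an edge of an outer child of that cube, and so on. Thus $\ell_j(y)\le r$ for all $j\ge n+2$, and the claim follows.

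Finally, let $\chi$ be a locally constant function on $F_r\cap V\cap Y$, and let $y,y'$ be points of this set. Choose $n$ as above and so large that $\ell_n(y)=\ell_n(y')=r$, that $V_n(y)$ and $V_n(y')$ lie in $V$, and that $\chi$ is constant on each of them. Some member of $\mathcal B_n$ contains $y$, so $G_n$ meets $V_n(y)$. Likewise it meets $V_n(y')$. Since $G_n$ is connected, $\chi(y)=\chi(y')$. ∎

### 4.2. From Indexed Sets to Sheaves

From now on, boxes and the sets $\Omega_p$ and $F_r$ are intersected with $Y$.

**Definition 4.6.** For $A\in\mathrm{Set}^P$, let $\widehat A$ be the sheaf on $Y$ with stalks

$$\widehat A_x=\operatorname{colim}_nA(\ell_n(x)).$$

Each $a\in A(p)$ determines a section $\widehat a$ over $\Omega_p$. The topology of the étale space is generated by the restrictions of these sections to open sets. In the same way, $A\in\mathrm{Set}^{{\uparrow}p}$ gives a sheaf on $\Omega_p$.

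This is well defined, since two such sections that agree at $x$ agree on $\Omega_{\ell_n(x)}$ for some $n$. The functor $A\mapsto\widehat A$ preserves finite limits and all colimits, as one sees on stalks. At a point of $F_r$, the stalk of $\widehat A$ is $A(r)$.

**Lemma 4.7.** *Let $V$ be a box of type $p$, and let $A,B\in\mathrm{Set}^{{\uparrow}p}$. Every sheaf map $h:\widehat A|_V\to\widehat B|_V$ is induced by a unique natural transformation $A\to B$.*

*Proof.* For $r\ge p$ and $y\in F_r\cap V$, we have a map of stalks $h_y:A(r)\to B(r)$. If $h_y(a)=b$, then $h(\widehat a)=\widehat b$ near $y$. So $h_y(a)$ is locally constant as a function of $y\in F_r\cap V$. By Lem. 4.5, the maps $h_y$ all equal a single map $\alpha_r:A(r)\to B(r)$. This is the only candidate.

Let $q\ge p$, $a\in A(q)$, and $y\in V\cap\Omega_q$. For large $n$, we have $V_n(y)\subseteq V$ and $r:=\ell_n(y)\ge q$, and there is $b\in B(r)$ with $h(\widehat a)=\widehat b$ on $V_n(y)$. This box meets $F_{r'}$ for every $r'\ge r$. Evaluating at such a point gives

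$$\alpha_{r'}(a|r')=b|r'\qquad\text{for all }r'\ge r.$$

If we take $y\in F_q$, then $r=q$ and $b=\alpha_q(a)$, so $\alpha$ is natural. For arbitrary $y$, the case $r'=r$ shows that $h$ and $\widehat\alpha$ agree on the germ of $\widehat a$ at $y$. ∎

**Theorem 4.8 (Realization).** *For every countable poset $P$ with a least element and every $Y$ with $\mathbb G\subseteq Y\subseteq\mathbb R^3$, the functor $A\mapsto\widehat A$ is an LCC embedding $\mathrm{Set}^P\to\mathrm{Sh}(Y)$.*

*Proof.* It is full and faithful by Lem. 4.7 with $V=Y$. In the notation of (1), the comparison map $\widehat{\Pi_fg}\to\Pi_{\widehat f}\,\widehat g$ sends $(\gamma,s)$ to $(\widehat\gamma,\widehat s)$. We check that it is bijective on the stalk at $x$.

A germ of the target is represented on some box $V_m(x)$, of type $p$ say, by a pair $(\widehat\gamma,t)$. Here $\gamma\in\Gamma(p)$, and $t$ is a section of $\widehat{B_\gamma}\to\widehat{A_\gamma}$ over the box. By Lem. 4.7, $t$ comes from a section of $B_\gamma\to A_\gamma$. This proves surjectivity.

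Suppose that $(\gamma,s)$ and $(\gamma',s')$ have images with the same germ at $x$. For large $m$, the elements $\gamma$ and $\gamma'$ agree in $\Gamma(\ell_m(x))$, and $\widehat s$ and $\widehat{s'}$ agree on $V_m(x)$. By Lem. 4.7, the two pairs agree at $\ell_m(x)$. This proves injectivity. ∎

## 5. Completeness

The grid is a countable union of segments, so it has dimension one. Every separable metrizable space of dimension one embeds in the Menger sponge ([Eng78, Sect. 1.5 and 1.11]). Thus the next two theorems apply to the sponge and to all spaces containing it, including every manifold of dimension at least three.

**Theorem 5.1 (Embedding).** *Let $X$ have a subspace homeomorphic to $\mathbb G$. Then every countable LCC category has an LCC embedding in $\mathrm{Sh}(X)$.*

*Proof.* Compose the embeddings of Lem. 3.2, Thm. 4.8, and Lem. 3.1. ∎

**Theorem 5.2 (Completeness).** *Let $X$ have a subspace homeomorphic to $\mathbb G$. Every countable signature has a model over $X$ such that, for every closed type $A$, interpretation is a bijection from the closed terms of type $A$ modulo $\equiv$ to the global sections of $\llbracket A\rrbracket$. In particular, $X$ is complete.*

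*Proof.* Apply Thm. 5.1 to $\mathcal C_\Sigma$. ∎

Judgments in a context are covered by abstracting over the context. Taking $A$ to be a function type shows that every sheaf map between closed types is definable.

**Corollary 5.3.** *For such an $X$, an equation that holds in all models over $X$ of a countable simply typed equational theory is derivable in the $\lambda$-calculus from that theory.*

*Proof.* By Thm. 5.2, the equation is derivable in MLTT. So it holds in the presheaves on the cartesian closed category presented by the theory. The Yoneda embedding is faithful and cartesian closed. ∎

To treat sums and quotients, we pass to a subspace of $\mathbb R^3$.

**Theorem 5.4 (Sums and Quotients).** *Let $\mathcal C$ be a countable LCC category. Let $J$ be a pullback-stable set of finite families $(c_i\to c)$ for which all representable presheaves satisfy the sheaf condition. Then there are a $G_\delta$ set $Y\subseteq\mathbb R^3$ and an LCC embedding $\mathcal C\to\mathrm{Sh}(Y)$ that makes each family in $J$ jointly epimorphic.*

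*Proof.* Let $E:\mathcal C\to\mathrm{Sh}(\mathbb R^3)$ be given by Lem. 3.2 and Thm. 4.8. Each $E(c)$ is covered by countably many sections $s:W_s\to E(c)$, namely the sections $\widehat a$. For a family in $J$, let $I\subseteq E(c)$ be the union of the images of the $E(c_i)$, and put $W'_s=s^{-1}(I)$.

Let $L$ be the sublocale of $\mathbb R^3$ obtained by imposing the countably many equations $W_s'=W_s$, for all families in $J$. It is countably presented, and countably presented locales are spatial ([Hec15]). So $L$ is the subspace

$$Y=\bigcap\big(W_s'\cup(\mathbb R^3\setminus W_s)\big),$$

which is a $G_\delta$ set. Over $Y$, the families become jointly epimorphic.

By Lem. 3.1, it remains to show that each $E(d)$ lies in the subcategory $\mathrm{Sh}(Y)$ of $\mathrm{Sh}(\mathbb R^3)$. Fix a family in $J$, and put $e=d\times c$ in $\mathcal C/c$. The assumptions on $J$ say that

$$e\to\prod_ie^{c_i}\rightrightarrows\prod_{i,j}e^{c_i\times_cc_j}$$

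is an equalizer in $\mathcal C/c$. Since $E$ is LCC, it preserves this equalizer. Hence $E(e)\to E(e)^I$ is an isomorphism in the slice over $E(c)$. Pulling back along $s$, we see that

$$E(d)(W)\to E(d)(W\cap W_s')$$

is bijective for all open $W\subseteq W_s$. These one-element covers, together with the open covers, form a coverage whose sheaves are the sheaves on $L$. ∎

If $\mathcal C$ has disjoint finite sums, let $J$ consist of the finite sum decompositions. If $\mathcal C$ is a pretopos, let $J$ consist of the finite jointly epimorphic families. The embedding then preserves finite sums, and in the second case also quotients of equivalence relations. So the corresponding extensions of MLTT ([Mai05]) are complete for the class of $G_\delta$ subspaces of $\mathbb R^3$. Applied to the classifying Boolean topos, Thm. 5.4 also shows that the space in the completeness theorem for classical higher-order logic ([AB00, Thm. A]) can be chosen inside $\mathbb R^3$.

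## 6. Configurations in the Line and the Plane

**Definition 6.1.** A **$k$-configuration** in $\mathbb R^d$ consists of closed sets $\varnothing\ne Z\subseteq S$ and pairwise disjoint, relatively open subsets $T_1,\dots,T_k$ of $S$ such that $Z\cap T_i=\varnothing$ and $Z\subseteq\overline{T_i}$. Put

$$N_i=\{x\in\mathbb R^d\mid \operatorname{dist}(x,T_i)<\operatorname{dist}(x,S\setminus T_i)\}.$$

The sets $N_i$ are open and pairwise disjoint, and $N_i\cap S=T_i$. In particular, they miss $Z$.

**Definition 6.2 (Colorings).** An **$i$-coloring** over an open set $O$ assigns one of two colors $b,c$ to each component of $N_i\cap O$. It is **mixed** if $O$ meets $Z$ and every neighborhood of every point of $Z\cap O$ contains points of $T_i$ of both colors. A configuration is **tame** if it has no mixed $i$-coloring for any $i$ and $O$.

**Lemma 6.3.** *In a tame configuration, every open $O$ meeting $Z$ contains an open $O'$ meeting $Z$ such that, for each $i$, the set $T_i\cap O'$ lies in a single component of $N_i\cap O$.*

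*Proof.* We may treat one $i$ at a time. For open $W\subseteq O$ meeting $Z$, let $\mathcal K(W)$ be the set of components of $N_i\cap O$ that meet $T_i\cap W$. It is nonempty because $Z\subseteq\overline{T_i}$. Suppose that it always has at least two elements.

If some $\mathcal K(W)$ is finite, choose $W$ for which its size is least. Then $\mathcal K(W')=\mathcal K(W)$ for all open $W'\subseteq W$ meeting $Z$. Give one member of $\mathcal K(W)$ the color $b$ and all other components the color $c$. The induced coloring over $W$ is mixed.

Otherwise, enumerate as $W_1,W_2,\dots$ the rational balls in $O$ that meet $Z$. Recursively choose $K_n,K_n'\in\mathcal K(W_n)$, all distinct. Give the $K_n$ the color $b$ and all other components the color $c$. This coloring is mixed.

Both cases contradict tameness. ∎

A point $z$ is **accessible** from a set $K$ if some path $\gamma:[0,1]\to\mathbb R^d$ has $\gamma([0,1))\subseteq K$ and $\gamma(1)=z$.

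**Lemma 6.4.** *In a tame configuration, every open set $W$ meeting $Z$ contains a point $z\in Z$ that is accessible, for each $i$, from a component of $N_i$ meeting $T_i\cap W$.*

*Proof.* Put $W_0=W$. Using Lem. 6.3, choose balls $W_{n+1}$ meeting $Z$, with diameters tending to $0$ and $\overline{W_{n+1}}\subseteq W_n$, such that each $T_i\cap W_{n+1}$ lies in a single component of $N_i\cap W_n$. The balls shrink to a point $z\in Z\cap W$.

Fix $i$ and pick $x_n\in T_i\cap W_{n+1}$. Then $x_n$ and $x_{n+1}$ are joined by a path in $N_i\cap W_n$. The concatenation of these paths converges to $z$. ∎

**Theorem 6.5 (Isolated Points).**

1. *There is no tame $3$-configuration in $\mathbb R$.*
2. *In a tame $2$-configuration in $\mathbb R$, and in a tame $3$-configuration in $\mathbb R^2$, the isolated points of $Z$ are dense in $Z$.*

*Proof.* For (1), Lem. 6.4 would give three disjoint open intervals with a common endpoint.

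For (2), suppose that an open set $O$ meets $Z$ and contains no isolated point of $Z$. Take $O'$ as in Lem. 6.3, and let $K_i$ be the component of $N_i$ containing $T_i\cap O'$. The set $Z\cap O'$ is infinite, so $O'$ contains three disjoint open sets meeting $Z$. By Lem. 6.4, there are distinct points $z_1,z_2,z_3\in Z$, each accessible from every $K_i$.

In $\mathbb R$ this is impossible, since $K_1$ is an interval and has at most two endpoints.

In $\mathbb R^2$, fix $i$. There is a path, and hence an arc $\alpha$, from $z_1$ to $z_2$ whose other points lie in $K_i$. Join $z_3$ to an interior point of $\alpha$ by an arc in $K_i\cup\{z_3\}$, and stop this arc where it first meets $\alpha$. We obtain a triod in $K_i\cup\{z_1,z_2,z_3\}$ with endpoints $z_1,z_2,z_3$. The $K_i$ are disjoint, so the three triods form an embedding of $K_{3,3}$ in the plane, which is impossible. ∎

## 7. Incompleteness

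### 7.1. Axioms for Tameness

MLTT has no empty type. As in Friedman's translation ([Fri78]), we let a proposition play its role.

**Definition 7.1.** The signature $\Sigma_k$ declares types $B,D,U_1,\dots,U_k$ and constants $b,c:B$ and $t,f:D$. We abbreviate

$$R:=(b=c),\qquad Q:=(t=f),\qquad\neg\varphi:=\varphi\to Q,$$

and write $\bar b,\bar c$ for the constant functions of type $U_i\to B$. The signature also declares the following axioms, for all $i$ and all $j\ne i$:

- **(A1)** $\Pi_{u,v:U_i}\,u=v$
- **(A2)** $U_i\to U_j\to R$
- **(A3)** $\neg U_i$
- **(A4)** $\neg(U_i\to R)$
- **(A5)** $\Pi_{e:U_i\to B}\ \neg(e=\bar b)\to\neg(e=\bar c)\to Q$
- **(A6)** $Q\to\Pi_{x,y:D}\,x=y$

In a model over $X$, we identify closed propositions with the open sets they denote. We put

$$Z=X\setminus Q,\qquad S=X\setminus R,\qquad T_i=U_i\cap S.$$

**Lemma 7.2.** *Consider a model over $\mathbb R^d$ with $Z\neq\varnothing$ and $k\geq1$.*

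1. *If (A1)–(A4) hold, then $Z,S,T_1,\dots,T_k$ form a $k$-configuration. Each $i$-coloring $\kappa$ over $O$ determines a section $e_\kappa$ of $\llbracket U_i\to B\rrbracket$ over $O$. It equals $\bar b$ on an open $W\subseteq O$ iff all points of $T_i\cap W$ have color $b$, and likewise for $c$.*
2. *If (A5) holds as well, the configuration is tame.*

*Proof.* The $T_i$ are disjoint by (A2) and miss $Z$ by (A3). The proposition $U_i\to R$ denotes the complement of $\overline{T_i}$. So (A4) gives $Z\subseteq\overline{T_i}\subseteq S$.

The open set $U_i\cap O$ is covered by its intersections with $N_i$ and with $R$. On the first, let $e_\kappa$ be $b$ or $c$ according to $\kappa$. On the second, let it be $b$. These sections agree on the overlap because $b=c$ on $R$. The germs of $b$ and $c$ agree on $R$ and differ at every point of $T_i$, which gives the last claim of (1).

If $\kappa$ is mixed, the open sets where $e_\kappa=\bar b$ and where $e_\kappa=\bar c$ both miss $Z$. Then $\neg(e_\kappa=\bar b)$ and $\neg(e_\kappa=\bar c)$ hold on $O$. By (A5), $O$ misses $Z$, a contradiction. ∎

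### 7.2. Second-Order Logic at an Isolated Point

Let $\varphi$ be a sentence of pure second-order logic, written with equality, relation variables, $\bot$, $\to$, and $\forall$. We call it **valid** if it is true in every set with at least two elements, with relation variables ranging over all relations. Ordinary second-order validity reduces to this notion, since truth in a singleton is decidable.

Define a proposition $\varphi^*$ as follows. Individual variables have type $D$, and relation variables have types $D\to\dots\to D\to D$. An atom $g(x_1,\dots,x_n)$ becomes $g\,x_1\cdots x_n=t$. The symbols $\bot$, $\to$, $\forall$ become $Q$, $\to$, $\Pi$, and equality becomes the identity type.

**Lemma 7.3.** *Let $z$ be an isolated point of $Z$ in a $\Sigma_k$-model over any space. Then the stalk $M=\llbracket D\rrbracket_z$ has at least two elements, and $z\in\llbracket\varphi^*\rrbracket$ iff $\varphi$ is true in $M$.*

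*Proof.* The germs of $t$ and $f$ at $z$ differ. Choose an open $W$ with $W\cap Z=\{z\}$. By (A6), $\llbracket D\rrbracket$ is terminal on $W\setminus\{z\}$. So on $W$ it is the direct image of $M$ along $\{z\}\to W$. By Lem. 3.1, the restriction of $\llbracket\varphi^*\rrbracket$ to $W$ is the direct image of the interpretation of $\varphi^*$ in sets. In that interpretation $Q$ is empty, and every relation on $M$ is the preimage of $t$ under some function. ∎

**Lemma 7.4.** *Let $k\in\{2,3\}$, and suppose that every point of $X$ has an open neighborhood that embeds in $\mathbb R^{k-1}$. If $\varphi$ is valid, then $(\Sigma_k,\neg\neg\varphi^*)\in\mathrm{Val}(X)$.*

*Proof.* The truth of a proposition is a local matter. By Lem. 3.1, we may therefore restrict a model to such a neighborhood and take its direct image in $\mathbb R^{k-1}$. So assume $X=\mathbb R^{k-1}$.

By Lem. 7.3, the open set $\llbracket\neg\varphi^*\rrbracket$ contains no isolated point of $Z$. By Lem. 7.2 and Thm. 6.5, it misses $Z$ altogether. Hence it is contained in $Q$. ∎

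Call a space **locally planar** if it satisfies the hypothesis of Lem. 7.4 for $k=3$. Examples are curves, surfaces, the Cantor set, and the Sierpiński carpet.

**Theorem 7.5 (Incompleteness).** *There is a finite signature over which $t\equiv f$ is not derivable, although $t$ and $f$ are equal in every model over every locally planar space.*

*Proof.* Let $\varphi$ be the valid sentence $\forall g\,(\forall x\,\neg\neg g(x)\to\forall x\,g(x))$. Extend $\Sigma_3$ by the axiom $\neg\varphi^*$. By Lem. 7.4, $Q$ holds in every model over a locally planar space.

For underivability we give a Kripke model. The frame consists of the chain $0<1<2<\cdots$ and three incomparable points $\tau_1,\tau_2,\tau_3$ above it. Let $B$ be constantly $\{b,c\}$, and let $U_i$ hold only at $\tau_i$. Let $D(\tau_i)$ be a singleton, and put

$$D(n)=\{t,f,d_n,d_{n+1},\dots\}.$$

The map $D(n)\to D(n+1)$ sends $d_n$ to $t$ and fixes the other elements.

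Then $R$ holds nowhere, and $Q$ holds exactly at the $\tau_i$. Axioms (A1)–(A4) and (A6) are immediate. Axiom (A5) holds because $\bar b$ and $\bar c$ are the only elements of $U_i\to B$ at $n$.

Let $g:D\to D$ send $f$ to $t$ and fix everything else. For every $x\in D(n)$, the equation $g\,x=t$ holds at some later point of the chain. So $\Pi_{x:D}\neg\neg(g\,x=t)$ holds everywhere. But $\Pi_{x:D}\,g\,x=t$ fails at each $n$, as $d_n$ shows. Hence $\varphi^*$ fails along the whole chain, and $\neg\varphi^*$ holds everywhere. In this model $t\ne f$. ∎

The Kripke model also interprets sums and quotients. So in the completeness results following Thm. 5.4, the subspaces of $\mathbb R^3$ cannot be replaced by those of $\mathbb R^2$.

**Theorem 7.6 (Non-Axiomatizability).** *Let $X$ be a nonempty manifold of dimension $k-1$, where $k\in\{2,3\}$. A second-order sentence $\varphi$ is valid iff $(\Sigma_k,\neg\neg\varphi^*)\in\mathrm{Val}(X)$. Hence $\mathrm{Val}(X)$ is not recursively enumerable, nor even definable in second-order arithmetic.*

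*Proof.* One direction is Lem. 7.4. For the other, let $\varphi$ fail in a set $M$ with distinct elements $t,f$. The manifold $X$ contains a star $Y$ consisting of $k$ arcs that meet only in a common endpoint $z$.

Over $Y$, let $B$ be the constant sheaf on $\{b,c\}$. Let $U_i$ be the $i$-th arc without $z$, and let $D$ be the direct image of $M$ along $\{z\}\to Y$. Then $R=\varnothing$ and $Z=\{z\}$. Axioms (A1)–(A4) and (A6) are immediate. A locally constant function on the part of $U_i$ near $z$ is constant sufficiently close to $z$, which gives (A5).

By Lem. 7.3, $\varphi^*$ fails at $z$. So $\neg\varphi^*$ holds on $Y$, and $\neg\neg\varphi^*$ fails at $z$. By Lem. 3.1, the pair is not in $\mathrm{Val}(X)$.

For the last claim, the true sentences of second-order arithmetic reduce to second-order validity. They do not form a definable set, by Tarski's theorem. ∎

**Theorem 7.7 (Dimension).** *A nonempty manifold is complete for MLTT iff its dimension is at least three. Moreover,*

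$$\mathrm{Val}(\mathbb R)\supsetneq\mathrm{Val}(\mathbb R^2)\supsetneq\mathrm{Val}(\mathbb R^3)=\mathrm{Val}(\mathbb R^4)=\cdots,$$

*and the last of these sets consists exactly of the inhabited types.*

*Proof.* Combine Lem. 3.1 with Thm. 5.2 and 7.5. For the first strict inclusion, $(\Sigma_3,Q)$ is in $\mathrm{Val}(\mathbb R)$ by Lem. 7.2 and Thm. 6.5(1). It is not in $\mathrm{Val}(\mathbb R^2)$, by the model on the star with three arcs. ∎

## 8. Simple Types

Axiom (A5) is not an equation between simply typed terms. On the line, it can be replaced by an equation about functionals.

**Definition 8.1.** The simply typed theory $\Lambda$ has the base types $B,D,U_1,U_2,U_3$ and the constants

$$b,c:B,\qquad t,f:D,\qquad m:D\to D\to D\to D,\qquad\rho_i:(U_i\to B)\to D.$$

Its equations are the following, for all $i$ and all $j\neq i$:

- **(E1)** $u\equiv v$ in the context $u,v:U_i$
- **(E2)** $b\equiv c$ in the context $u:U_i,\ v:U_j$
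- **(E3)** $t\equiv f$ in the context $u:U_i$
- **(E4)** $m\,t\,x\,y\equiv x$ and $m\,f\,x\,y\equiv y$, for $x,y:D$
- **(E5)** $\rho_i\,\bar b\equiv t$ and $\rho_i\,\bar c\equiv f$
- **(E6)** $h\,e\equiv m\,(\rho_i\,e)\,(h\,\bar b)\,(h\,\bar c)$, for $h:(U_i\to B)\to D$ and $e:U_i\to B$

**Theorem 8.2.** *The equation $t\equiv f$ is not derivable in $\Lambda$, but it holds in every model of $\Lambda$ over $\mathbb R$.*

*Proof.* For a countermodel, take the frame with a root below three incomparable points $\tau_1,\tau_2,\tau_3$. Interpret $B$ and $U_i$ as in Thm. 7.5. Let $D$ be $\{t,f\}$ at the root and a singleton elsewhere. At the root, $U_i\to B$ has exactly the elements $\bar b,\bar c$. So (E4) and (E5) define $m$ and $\rho_i$, and all the equations hold.

Now take a model over $\mathbb R$, and suppose that $Z\ne\varnothing$. The equations imply (A1)–(A4) and (A6). So Lem. 7.2(1) gives a $3$-configuration, and $\llbracket D\rrbracket$ is terminal off $Z$. Put $H_i=\llbracket U_i\to B\rrbracket$. Applying (E6) to a constant function gives $m\,(\rho_i\,e)\,x\,x\equiv x$. Hence, over every open set:

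(∗) a sheaf map $h:H_i\to\llbracket D\rrbracket$ with $h(\bar b)=h(\bar c)$ is constant.

*Step 1: Two sections of $\llbracket D\rrbracket$ that agree outside a finite set are equal.* Otherwise there are sections $s,s'$ over an open set $W$ that differ at exactly one point $z$, necessarily in $Z$. Two of the three sets $T_i$, say $T_1$ and $T_2$, accumulate at $z$ from the same side. So some sequence in $T_1$ converges to $z$ and has its terms in distinct components of $N_1$. Coloring these components alternately gives a germ of $H_1$ at $z$ other than $\bar b$ and $\bar c$.

Define $h$ over $W$ as follows. It sends a local section of $H_1$ to the restriction of $s'$ if that section has a germ at $z$ other than $\bar b,\bar c$. It sends every other local section to the restriction of $s$. This is a sheaf map because $s$ and $s'$ agree off $z$. It contradicts (∗).

*Step 2: A functional that recognizes a mixed coloring.* By Thm. 6.5(1), there is a mixed $i$-coloring $\kappa$ over some $O$, which we may take to be bounded. Enumerate the components of $N_i\cap O$ as $K_1,K_2,\dots$. If there are infinitely many, their lengths tend to $0$.

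Choose $z_n\in Z\cap O$ with $\operatorname{dist}(z_n,K_n)<\operatorname{dist}(Z\cap O,K_n)+1/n$. Then choose $x_n,y_n\in T_i\cap O$ within $1/n$ of $z_n$, of colors $b$ and $c$ respectively. If $z\in Z\cap O$ and $K_n$ meets $(z-\delta,z+\delta)$, then $x_n$ and $y_n$ are within $2\delta+\operatorname{length}(K_n)+2/n$ of $z$. Therefore:

(∗∗) if $W\subseteq O$ is an open neighborhood of $z\in Z$, then some neighborhood of $z$ meets only finitely many $K_n$ with $\{x_n,y_n\}\not\subseteq W$.

For a section $g$ of $H_i$ over $W\subseteq O$, define a coloring $\kappa(g)$ over $O$. It gives $K_n$ the color $c$ if $x_n,y_n\in W$ and $g$ has germ $b$ at $x_n$ and germ $c$ at $y_n$. Otherwise it gives $K_n$ the color $b$. Put

$$h(g)=\rho_i(e_{\kappa(g)})|_W.$$

We check that $h$ commutes with restriction to $W'\subseteq W$. Only points $z\in Z\cap W'$ need attention. By (∗∗), near $z$ the colorings $\kappa(g)$ and $\kappa(g|_{W'})$ differ on only finitely many $K_n$. So near $z$, the sections $h(g)$ and $h(g|_{W'})$ agree outside the closures of these intervals. They also agree on the intervals themselves, which miss $Z$. By Step 1, they agree near $z$.

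Thus $h$ is a sheaf map over $O$. The colorings $\kappa(\bar b)$ and $\kappa(\bar c)$ are constantly $b$, whereas $\kappa(e_\kappa)$ is constantly $c$. By (E5), $h(\bar b)=h(\bar c)=t$ and $h(e_\kappa)=f$. By (∗), $t=f$ on $O$. This is a contradiction because $O$ meets $Z$. ∎

## 9. Conclusion and Future Work

Tarski's completeness theorem for Euclidean spaces extends from propositions to dependent types precisely in dimensions three and higher. In those dimensions a single familiar space carries a standard, term-generated model of every countable theory. On the line and in the plane, finitely many axioms force isolated points, and at these points function types express full second-order logic. The obstruction is planarity, since the one-dimensional Menger sponge is complete.

Three questions remain open here. First, for simple types we have settled the line and all dimensions from three on, but not the plane. Second, we do not know whether every complete Peano continuum contains the Menger sponge. Third, the least dimensions $1$ for propositions and $3$ for extensional types suggest that the homotopy type theory of $n$-types requires dimension $2n+3$, as in the embedding theorems of Menger–Nöbeling and van Kampen. A proof of that lower bound along our lines would need an analogue of Lem. 6.3 for higher cohomology, which we do not have.
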